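\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Reflections in Finsler billiards with cusps]
{A Sharp Finiteness Result for Semi-Dispersing Finsler Billiards with Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider billiards on a Finsler manifold whose walls are convex sets in
arbitrary mutual position. We show that reflections cannot accumulate in finite
time if the metric is of class $C^{2,1}$. This was known for Riemannian and for
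Minkowski metrics. The regularity is sharp: for every $\alpha<1$ there is a
reversible Finsler metric of class $C^{2,\alpha}$ on the plane for which a
trajectory reaches the tip of a cusp between two convex walls after infinitely
many reflections. In a Minkowski space or a Hadamard manifold we also show that
finitely many convex walls with a common point cause only finitely many
reflections along an entire trajectory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a smooth manifold of dimension $N\ge2$, endowed with a Finsler metric
$F$ which need not be reversible.

\begin{definition}\label{def:wall}
A closed set $B\subset\M$ is a \emph{wall} if it is locally convex: each $z\in B$
has a neighbourhood $U$ such that every shortest path with both endpoints in
$B\cap U$ lies in $B$. A covector $\nu\in T_q^*\M$ is an \emph{exterior conormal}
of $B$ at $q\in B$ if $\nu[\dot c(0)]\le0$ for every $C^1$ curve
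$c:[0,\epsilon[\,\to B$ with $c(0)=q$.
\end{definition}

Fix a locally finite family of walls. We denote by $\Nc(q)$ the cone of all sums
of exterior conormals at $q$ of the walls that contain $q$. If there is no such
wall, then $\Nc(q)=\{0\}$.

\begin{definition}\label{def:traj}
A locally Lipschitz curve $\gamma:\,]a,b[\,\to\M$ is a \emph{billiard trajectory} if
\begin{itemize}
\item $F(\gamma,\dot\gamma)=1$ almost everywhere;
\item its momentum $p=d_vF(\gamma,\dot\gamma)$ has locally bounded variation and,
in local coordinates,
\begin{equation}\label{eq:motion}
dp-d_qF(\gamma,\dot\gamma)\,dt=\nu\,d\mu ,
\end{equation}
where $\mu\ge0$ is a Radon measure on $]a,b[$, $\nu$ is locally $\mu$-integrable,
and $\nu(t)\in\Nc(\gamma(t))\setminus\{0\}$ for $\mu$-almost every $t$.
\end{itemize}
The points of the support of $\mu$ are the \emph{reflection times} of $\gamma$.
\end{definition}

When the walls have smooth boundary, a broken geodesic that obeys the Finsler law
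of reflection (cf.\ \cite{GT}) is a billiard trajectory, with one atom of $\mu$ at
each break. The formulation by measures is customary for the elastic bounce
problem (cf.\ \cite{BP}), and it also admits impacts with several walls at once.
Nothing is assumed on the variation of $p$ near $a$ and $b$.

We ask whether a trajectory can be reflected infinitely often in a finite time.
The question comes from the dynamics of hard balls, whose configuration space is
the complement of a union of convex sets. For a focusing boundary the answer can
be positive, as Halpern showed in \cite{Halpern}. For convex walls in Euclidean
space, the finiteness of the number of reflections goes back to Sinai
\cite{Sinai}, who treated polyhedral angles, and to Vaserstein \cite{Vaserstein}
and Gal'perin \cite{Galperin}. Burago, Ferleger and Kononenko
\cite{BFK1,BFK2} dealt with Riemannian manifolds. They obtained finiteness in
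finite time, and uniform bounds under a nondegeneracy condition that excludes
cusps. Their method is to glue copies of the manifold along the walls and to use
an upper curvature bound in the sense of Alexandrov. A Finsler metric has such a
bound only if it is Riemannian.

Recently Barinov and Ivanov \cite{BI} proved local finiteness in Minkowski spaces,
that is, for metrics that do not depend on the point, with norms that are merely
of class $C^1$. Barinov \cite{Barinov} then studied the finiteness of the number
of reflections in a polyhedral angle of such a space. To our knowledge, the
problem for general Finsler metrics and walls in arbitrary position has remained
open. The answer turns out to depend on the regularity of the metric.

\begin{theorem}\label{teo:main}
Let $F$ be of class $C^{2,1}$ and let $\gamma:\,]a,b[\,\to\M$ be a billiard
trajectory. Then the reflection times of $\gamma$ accumulate neither at a point of
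$]a,b[$ nor at a finite endpoint at which $\gamma$ has a limit. In particular
$\gamma$ is a broken geodesic and, if $F$ is forward and backward complete,
$\gamma$ has finitely many reflections in every bounded interval of time.
\end{theorem}

\begin{theorem}\label{teo:sharp}
For every $\alpha\in\,]0,1[$ there exist a complete reversible Finsler metric of
class $C^{2,\alpha}$ on $\R^2$, two walls with real analytic boundaries, and a
billiard trajectory of finite length with infinitely many reflections. The
trajectory is a polygonal line that avoids the interiors of the walls. Each of its
reflections is transversal and involves a single wall.
\end{theorem}

The metric in Theorem \ref{teo:sharp} is strongly convex and has a $C^1$ geodesic
flow. No such example exists among Minkowski metrics, by \cite{BI}, or among
Riemannian metrics of class $C^2$, by Remark \ref{rmk:regularity} below.

Our last result concerns unbounded intervals of time. The global bound of
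\cite{BFK1} requires the walls to intersect in a nondegenerate way. For finiteness
alone, one common point is enough.

\begin{theorem}\label{teo:global}
Let $\M$ be either a Minkowski space with a strictly convex norm of class $C^1$,
or a Hadamard manifold. If the walls are finitely many closed convex sets with a
common point, then every billiard trajectory has only finitely many reflections.
\end{theorem}

Theorems \ref{teo:main} and \ref{teo:global} cannot be improved to uniform bounds.
Already between two tangent Euclidean disks there are short trajectories with
arbitrarily many reflections.

The proofs adapt the virial argument used for hard balls in
\cite{Vaserstein,Illner}. If all the walls contain a point $z$, we pair the
momentum with the vector field that dilates the geodesics ending at $z$. Every
reflection can only increase this quantity. In a Minkowski space the dilations
are homotheties, and the quantity grows at unit rate between reflections. For a
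general metric there is an error term with no definite sign. We show that this
term vanishes to second order on the velocities that point at $z$, so that it is
absorbed by the Weierstrass excess of $F$. This is the only step that needs more
than two derivatives of the metric.

\section{Setting and Notation}

In a chart we write $(q,v)$ for the points of $T\M$, $d_q$ and $d_v$ for the
partial differentials, and $\norm{\cdot}$ for the Euclidean norm. The Jacobian
matrix of a vector field $X$ is $DX$, and $I$ is the identity matrix. Functions of
bounded variation are taken right-continuous. The letter $C$ denotes positive
constants that may change from line to line.

\subsection{On the metric}
A Finsler metric is a continuous function $F:T\M\to[0,+\infty[$, positively
homogeneous of degree one in $v$, such that outside the zero section $F$ is
positive and of class $C^2$ and $d^2_{vv}F^2$ is positive definite. Regularity
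classes always refer to the complement of the zero section. We refer to \cite{BCS}
for the general theory.

The Legendre transform $H(q,p)$ of $\frac12F^2$ is of class $C^2$ for $p\neq0$.
Hence geodesics are determined by their initial data and depend on them in a $C^1$
way. They have constant speed and satisfy
\begin{equation}\label{eq:geodesic}
\frac{d}{dt}\,d_vF(c,\dot c)=d_qF(c,\dot c).
\end{equation}
By homogeneity, $d_vF(q,v)[v]=F(q,v)$ and $d^2_{vv}F(q,v)[v,\cdot\,]=0$. By strict
convexity, for $\xi\ne0$ we have
\begin{equation}\label{eq:fundamental}
d_vF(q,\xi)[v]\le F(q,v),
\end{equation}
with equality only if $v$ is a nonnegative multiple of $\xi$.

For $q$ in a compact subset of a chart there is $c_0>0$ such that
$\frac12F^2(q,v)-c_0\norm v^2$ is convex in $v$. Comparing this function with its
tangent plane at $\xi$, we get
\begin{equation}\label{eq:excess}
1-d_vF(q,\xi)[v]\ge c_0\norm{v-\xi}^2
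\qquad\text{if }F(q,v)=F(q,\xi)=1 .
\end{equation}

In Theorem \ref{teo:global}, a Minkowski space is $\R^N$ with a possibly
non-symmetric norm $F(v)$, of class $C^1$ outside the origin, whose unit ball is
strictly convex. Its geodesics are the straight lines. Definition \ref{def:traj}
and inequality \eqref{eq:fundamental}, with its equality case, apply unchanged.

\subsection{Backward parametrization}\label{sec:backward}
Set $\bar F(q,v)=F(q,-v)$. The walls of $F$ are walls of $\bar F$. If $\gamma$ is
a billiard trajectory for $F$, then $\bar\gamma(t)=\gamma(-t)$ has
$\bar F$-momentum $-p(-t)$. It satisfies \eqref{eq:motion} for $\bar F$, with
$\nu(-t)$ and the reflected measure in place of $\nu(t)$ and $\mu$. Therefore each
statement about the right endpoint of an interval gives one about the left
endpoint.

\section{The radial vector field}

Fix $z\in\M$ and a chart in which $z=0$. For smooth metrics the first two items of
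the next lemma are standard. We include the proof because $F$ is only assumed to
be $C^2$ here.

\begin{lemma}\label{lem:radial}
There are a neighbourhood $U$ of $z$, a continuous function $r:U\to[0,+\infty[$
which vanishes only at $z$ and is $C^1$ elsewhere, and a $C^1$ vector field $\xi$
on $U\setminus\{z\}$ with $F(q,\xi(q))=1$, such that
\begin{enumerate}
\item the integral curve of $\xi$ issuing from $q$ is a geodesic, reaches $z$ at
time $r(q)$, and is a shortest path from $q$ to $z$;
\item $dr(q)=-d_vF(q,\xi(q))$;
\item the vector field $X=-r\xi$ satisfies $X(q)\to0$ and $DX(q)\to I$ as $q\to z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $y\ne0$ let $c_y$ be the geodesic with $c_y(0)=0$ and $\dot c_y(0)=-y$.
Set
\[
E(y)=c_y(-1),\qquad V(y)=-\dot c_y(-1).
\]
For $\lambda>0$, the maps $E(\lambda y)/\lambda$ and $V(\lambda y)/\lambda$ are
the analogues of $E$ and $V$ for the metric $F(\lambda q,v)$. The Hamiltonian
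vector field of this metric is
\[
\big(d_pH(\lambda q,p),\,-\lambda\,d_qH(\lambda q,p)\big).
\]
It is $C^1$ in $(\lambda,q,p)$ up to $\lambda=0$, where the geodesics are straight
lines. So both rescaled maps converge to the identity in $C^1$ near the unit
sphere as $\lambda\to0$. This means that
\begin{equation}\label{eq:EV}
E(y)\to0,\quad V(y)\to0,\quad DE(y)\to I,\quad DV(y)\to I\qquad\text{as }y\to0 .
\end{equation}
Setting $E(0)=0$, we obtain a $C^1$ diffeomorphism near the origin. Define
\[
r(E(y))=F(0,-y),\qquad \xi(E(y))=-\frac{V(y)}{F(0,-y)},
\]
and let $U=\{r<\rho\}$ with $\rho$ small. Since $E(sy)=c_y(-s)$ for $0<s\le1$, the
integral curves of $\xi$ are the geodesics $c_y$ with unit speed, and they reach
$z$ at the stated time. Moreover $X=V\circ E^{-1}$, so (3) follows from
\eqref{eq:EV}.

The number $r(E(y))$ is the length of $c_y|_{[-1,0]}$, and $c_y(0)$ does not depend
on $y$. Differentiating this length with respect to $y$ and using
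\eqref{eq:geodesic}, we get
\[
dr\,[DE(y)h]=-d_vF\big(E(y),\xi(E(y))\big)[DE(y)h]\qquad\text{for all }h\in\R^N,
\]
which is (2). By (2) and \eqref{eq:fundamental} we have $-dr[v]\le F(q,v)$. Hence a
curve from $q\in U$ to $z$ has length at least $r(q)$ if it stays in $U$, and at
least $\rho$ if it does not. This completes the proof of (1).
\end{proof}

The following function measures how far the flow of $X$ is from being a homothety:
\begin{equation}\label{eq:K}
K(q,v)=d_qF(q,v)[X(q)]+d_vF(q,v)[DX(q)v]-F(q,v).
\end{equation}

\begin{lemma}\label{lem:K}
Let $F$ be of class $C^{2,1}$. There is a function $\omega$, with $\omega(q)\to0$
as $q\to z$, such that
\[
|K(q,v)|\le\omega(q)\,\norm{v-\xi(q)}^2
\]
for all $q\ne z$ near $z$ and all $v$ with $F(q,v)=1$.
\end{lemma}

\begin{proof}
We first show that $d_vK(q,\xi(q))=0$. In this computation all derivatives of $F$
are evaluated at $(q,\xi(q))$. For $h\in\R^N$,
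\begin{equation}\label{eq:dK}
d_vK[h]=d^2_{qv}F[X,h]+d^2_{vv}F[DX\,\xi,h]+d_vF[DX\,h]-d_vF[h].
\end{equation}
By Lemma \ref{lem:radial}(2),
\[
DX\,h=d_vF[h]\,\xi-r\,D\xi\,h .
\]
Since $d^2_{vv}F[\xi,\cdot\,]=0$, the first two terms of \eqref{eq:dK} add up to
\[
-r\big(d^2_{qv}F[\xi,h]+d^2_{vv}F[D\xi\,\xi,h]\big)=-r\,d_qF[h],
\]
where we used \eqref{eq:geodesic} along the integral curve of $\xi$. Since
$d_vF[\xi]=1$, the last two terms add up to $-r\,d_vF[D\xi\,h]$. So $d_vK[h]$ is
$-r$ times the derivative in the direction $h$ of the function
$q\mapsto F(q,\xi(q))$, which is constant. Thus $d_vK(q,\xi(q))=0$. As $K$ is
positively homogeneous of degree one in $v$, we also get $K(q,\xi(q))=0$.

Now write
\[
K(q,v)=d_qF(q,v)[X(q)]+d_vF(q,v)[(DX(q)-I)v].
\]
The functions $d_qF(q,\cdot)$ and $d_vF(q,\cdot)$ are bounded in $C^{1,1}$ on
compact subsets of $\R^N\setminus\{0\}$, uniformly for $q$ near $z$. On such a
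subset, the $C^{1,1}$ norm of $K(q,\cdot)$ is therefore at most
$C\big(\norm{X(q)}+\norm{DX(q)-I}\big)$. This tends to zero by Lemma
\ref{lem:radial}(3). If $\norm{v-\xi}\le\frac12\norm\xi$, the estimate follows from
Taylor's formula at $\xi$. Otherwise $\norm{v-\xi}$ is bounded away from zero, and
the estimate follows from the bound on $|K|$.
\end{proof}

\section{A monotonicity formula}

The results of this section hold if $F$ is of class $C^{2,1}$, and also if $\M$ is
a Minkowski space. In the second case we take $r(q)=F(-q)$ and $\xi(q)=-q/r(q)$.
Then the three properties in Lemma \ref{lem:radial} hold, $X(q)=q$, and $K=0$.

\begin{proposition}\label{prop:monotone}
Every $z\in\M$ has a neighbourhood $U$ such that, along each billiard trajectory
contained in $U\setminus\{z\}$, the function
\begin{equation}\label{eq:W}
W=r(\gamma)+p[X(\gamma)]=r(\gamma)\,\big(1-p[\xi(\gamma)]\big)
\end{equation}
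is nondecreasing and satisfies $0\le W\le C\,r(\gamma)$.
\end{proposition}

\begin{proof}
The bounds follow from \eqref{eq:fundamental} and from the boundedness of $p$ and
$\xi$.

The walls are closed and form a locally finite family, so we may assume that every
wall meeting $U$ contains $z$. Shrink $U$ according to Definition \ref{def:wall}.
By Lemma \ref{lem:radial}(1), if $q\in U\setminus\{z\}$ lies in a wall $B$, then the
integral curve of $\xi$ from $q$ to $z$ lies in $B$. Hence $\nu[\xi(q)]\le0$ for
every exterior conormal $\nu$ of $B$ at $q$. Consequently
\begin{equation}\label{eq:sign}
\nu[X(q)]\ge0\qquad\text{for all }\nu\in\Nc(q).
\end{equation}

The function $X(\gamma)$ is locally Lipschitz and $p$ has locally bounded
variation. The product rule and \eqref{eq:motion} give the equality of measures
\[
dW=\Big(dr[\dot\gamma]+d_qF(\gamma,\dot\gamma)[X]+p[DX\,\dot\gamma]\Big)dt
+\nu[X]\,d\mu .
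\]
By Lemma \ref{lem:radial}(2), \eqref{eq:K} and \eqref{eq:sign}, it follows that
\[
dW\ge\Big(1-d_vF(\gamma,\xi(\gamma))[\dot\gamma]+K(\gamma,\dot\gamma)\Big)dt .
\]
In a Minkowski space the right-hand side is nonnegative by \eqref{eq:fundamental}.
If $F$ is of class $C^{2,1}$, then \eqref{eq:excess} and Lemma \ref{lem:K} give
\[
dW\ge\big(c_0-\omega(\gamma)\big)\,\norm{\dot\gamma-\xi(\gamma)}^2\,dt ,
\]
and it is enough to shrink $U$ so that $\omega\le c_0$.
\end{proof}

\begin{proposition}\label{prop:arrival}
Let $\gamma:\,]a,b[\,\to\M$ be a billiard trajectory with $b<+\infty$, and assume
that $\gamma(t)\to z$ as $t\to b$. Then, for some $\delta>0$, there are no
reflection times in $]b-\delta,b[$.
\end{proposition}

\begin{proof}
Choose $\delta$ so that $\gamma$ maps $J=\,]b-\delta,b[$ into the neighbourhood $U$
of Proposition \ref{prop:monotone}. The set $O=\{t\in J:\gamma(t)\ne z\}$ is open.
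It is dense in $J$, because $\gamma$ has unit speed.

Let $]s_0,s_1[$ be a connected component of $O$. Then $\gamma(t)\to z$ as
$t\to s_1$, so $W(t)\to0$. Since $W$ is nonnegative and nondecreasing, it vanishes
on $]s_0,s_1[$. By \eqref{eq:W} and the equality case of \eqref{eq:fundamental}, we
get $\dot\gamma=\xi(\gamma)$ almost everywhere there. Thus $\gamma$ is a geodesic on
$]s_0,s_1[$ and $r(\gamma(t))=s_1-t$.

In particular $\gamma(t)$ does not tend to $z$ as $t\to s_0$, which forces
$s_0=b-\delta$. So $O$ has only one component, and $O=J$ by density. The left-hand
side of \eqref{eq:motion} then vanishes on $J$. Since $\nu\ne0$ almost everywhere
with respect to $\mu$, we conclude that $\mu(J)=0$.
\end{proof}

\section{Metrics of class $C^{2,\alpha}$}\label{sec:example}

For Theorem \ref{teo:sharp} we first draw a zigzag that runs into a cusp. We then
modify the Euclidean metric near each vertex, for a narrow range of directions
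only, so that the law of reflection holds there.

\subsection{The polygonal line}
Fix an even integer $n\ge4$ such that $\beta=1-2/n>\alpha$. Set $\sigma=2/(n-2)$,
so that
\[
\sigma n=2+2\sigma,\qquad \beta=\frac1{1+\sigma}.
\]
In the plane with coordinates $(x,y)$ consider the sets
\[
B_+=\{y\ge x^n\},\qquad B_-=\{y\le-x^n\}.
\]
Let $k_0$ be a large integer. For $k\ge k_0$ define
\[
x_k=k^{-\sigma},\qquad P_k=\big(x_k,(-1)^kx_k^n\big),\qquad
h_k=x_k-x_{k+1},\qquad \delta_k=k^{-1-\sigma}.
\]
Let $w_k$ be the slope of the segment $P_kP_{k+1}$, and let $m_k$ be the slope at
$P_k$ of the boundary of $B_+\cup B_-$. A direct computation gives
\begin{equation}\label{eq:asymptotics}
\begin{gathered}
h_k=\sigma\delta_k\big(1+O(1/k)\big),\qquad m_k=(-1)^k\,\frac{n\delta_k}{k},\\
w_k=(-1)^k\,\frac{x_k^n+x_{k+1}^n}{h_k}
=(-1)^k\,\frac{2\delta_k}{\sigma}\big(1+O(1/k)\big).
\end{gathered}
\end{equation}
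For $k_0$ large we therefore have
\begin{equation}\label{eq:steep}
n\,x^{n-1}<\tfrac12|w_k|\qquad\text{for }0\le x\le x_{k-1}\text{ and }k\ge k_0 .
\end{equation}
So the functions $y-x^n$ and $y+x^n$ have nonzero derivative along each segment
$P_kP_{k+1}$. The segment meets $B_+\cup B_-$ only at its endpoints, and it does so
transversally. The polygonal line $\Gamma=P_{k_0}P_{k_0+1}\cdots$ has finite length
and converges to the origin.

\subsection{The metric}
Set $\ell(w)=\sqrt{1+w^2}$ and, for $k>k_0$,
\begin{gather*}
T_k(w)=\ell(w)+\ell'(w)(m_k-w)=\frac{1+m_kw}{\sqrt{1+w^2}},\\
\eta_k=T_k(w_{k-1})-T_k(w_k).
\end{gather*}
The Euclidean law of reflection at $P_k$ would read $\eta_k=0$. By
\eqref{eq:asymptotics},
\begin{equation}\label{eq:eta}
|\eta_k|\le C\big(|m_k|\,\delta_k+|w_k^2-w_{k-1}^2|\big)
\le C\,\frac{\delta_k^2}{k}=C\,\delta_k^{2+\beta}.
\end{equation}
Choose smooth functions $\varphi$ and $\chi$ with compact support in
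$]-\frac14,\frac14[$ and in $]\frac12,2[$ respectively, such that $\varphi(0)=1$
and $\chi=1$ near $1$. Define
\begin{gather*}
\psi_k(x,w)=\eta_k\,\varphi\Big(\frac{x-x_k}{h_k}\Big)\,\chi\Big(\frac{w}{w_k}\Big),\\
L(x,w)=\ell(w)+\sum_{k>k_0}\psi_k(x,w),
\end{gather*}
and
\begin{equation}\label{eq:F}
F\big((x,y),(v_1,v_2)\big)=
\begin{cases}
|v_1|\,L(x,v_2/v_1)&\text{if }v_1\ne0,\\
|v_2|&\text{if }v_1=0.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:metric}
If $k_0$ is large enough, then $F$ is a complete reversible Finsler metric of class
$C^{2,\alpha}$.
\end{lemma}

\begin{proof}
By \eqref{eq:asymptotics} and \eqref{eq:eta}, the derivatives of $\psi_k$ of order
$j\le3$ are bounded by $C\delta_k^{2+\beta-j}$. Interpolation gives
$\norm{\psi_k}_{C^{2,\alpha}}\le C\delta_k^{\beta-\alpha}$, which tends to zero.
The supports of the $\psi_k$ are pairwise disjoint. So the series converges in
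$C^{2,\alpha}$, and the norm of its sum is at most $C\delta_{k_0}^{\beta-\alpha}$.
The sum vanishes for $|w|\ge1$.

Hence $F$ is of class $C^{2,\alpha}$ outside the zero section. On the set
$\{\norm v=1\}$ it is as close to the Euclidean norm in $C^{2,\alpha}$ as we
wish. This gives positivity, strong convexity and completeness. Reversibility is
clear from \eqref{eq:F}.
\end{proof}

\begin{lemma}\label{lem:convex}
Every geodesic arc of $F$ with both endpoints in $B_+$ is contained in $B_+$, and
the same holds for $B_-$. In particular $B_+$ and $B_-$ are walls.
\end{lemma}

\begin{proof}
We treat $B_+$; the other case is identical. The metric is Euclidean near the
vertical directions, so vertical lines are geodesics, and for them the claim is
obvious. By uniqueness, any other geodesic is nowhere vertical, so it is a graph
$y=y(x)$.

If the claim fails, then $f(x)=y(x)-x^n$ has an interior minimum at some $x_*$,
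where $y'(x_*)=nx_*^{n-1}$. The support of $L-\ell$ consists of the supports of the
$\psi_k$ and possibly the point $(0,0)$. If $x_*\ne0$, then by \eqref{eq:steep} the
point $(x_*,y'(x_*))$ lies outside this support. So the geodesic is straight near
$x_*$, and $f''(x_*)=-n(n-1)x_*^{n-2}<0$. This is impossible at a minimum.

If $x_*=0$, then $y'(0)=0$. Horizontal lines are geodesics, because $L(x,0)=1$ and
$\partial_wL(x,0)=0$ for all $x$. By uniqueness $y$ is constant. Then $f$ has a
strict maximum at $0$, which is again impossible.
\end{proof}

\begin{lemma}\label{lem:zigzag}
The line $\Gamma$, travelled towards the origin with unit speed for $F$, is a
billiard trajectory. It has a reflection at each $P_k$ with $k>k_0$.
\end{lemma}

\begin{proof}
For a vector $v$ with $v_1<0$ and slope $w$ we have
\begin{equation}\label{eq:momentum}
d_vF=-\big(L-w\,\partial_wL,\ \partial_wL\big),\qquad
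d_qF=\big(-v_1\,\partial_xL,\ 0\big).
\end{equation}
Over the interval $[x_{k+1},x_k]$ only $\psi_k$ and $\psi_{k+1}$ can be nonzero.
For $w$ near $w_k$ the first of these does not depend on $w$. The second vanishes
there, because $w_k$ and $w_{k+1}$ have opposite signs. So
$\partial_wL(x,w_k)=\ell'(w_k)$ is constant along $P_kP_{k+1}$, and
\eqref{eq:momentum} shows that this segment satisfies \eqref{eq:geodesic}.

Let $p^-$ and $p^+$ be the momenta just before and just after $P_k$. They
correspond to the slopes $w_{k-1}$ and $w_k$. We have
\[
L(x_k,w_{k-1})=\ell(w_{k-1}),\qquad L(x_k,w_k)=\ell(w_k)+\eta_k .
\]
On the vector $(1,m_k)$, which is tangent to the wall, we thus find
\[
p^-[(1,m_k)]=-T_k(w_{k-1})=-T_k(w_k)-\eta_k=p^+[(1,m_k)].
\]
So $p^+-p^-$ annihilates the tangent line of the wall. The outgoing unit velocity
$v^+$ points strictly out of the wall, and by \eqref{eq:fundamental}
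\[
(p^+-p^-)[v^+]=1-p^-[v^+]>0 .
\]
Hence $p^+-p^-$ is a nonzero exterior conormal.
\end{proof}

\section{Trajectories defined on a half-line}

\begin{proposition}\label{prop:infinity}
Under the assumptions of Theorem \ref{teo:global}, the reflection times of a
billiard trajectory $\gamma:\,]a,+\infty[\,\to\M$ are bounded from above.
\end{proposition}

\begin{proof}
Call a wall \emph{recurrent} if $\gamma$ meets it at arbitrarily large times. After
a translation of time, $\gamma$ is defined on $[0,+\infty[$ and meets only
recurrent walls there. Let $z$ be a point common to all walls. We will show that
$\gamma$ is a geodesic on $]0,+\infty[$.

\smallskip\noindent
\textit{First case}: $\M$ is a Minkowski space. Take $z=0$. By convexity
$\nu[\gamma]\ge0$, so $d(p[\gamma])=dt+\nu[\gamma]\,d\mu\ge dt$. Hence there is a
constant $C_0>0$ with
\begin{equation}\label{eq:virial}
F(\gamma(t))\ge p(t)[\gamma(t)]\ge t-C_0 .
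\end{equation}
For $t>C_0$ set $\pi_t=dF(\gamma(t))$. If $0\le s\le t$, then
\[
\pi_t[\gamma(s)]=F(\gamma(t))-\pi_t[\gamma(t)-\gamma(s)]\ge t-C_0-(t-s)=s-C_0 .
\]
Let $\pi$ be a limit point of $\pi_t$ as $t\to+\infty$. Then $\pi\le F$ and
$\pi[\gamma(s)]\ge s-C_0$ for all $s\ge0$. Since
$F(\gamma(s))\le F(\gamma(0))+s$, every limit point $u$ of $\gamma(s)/s$ satisfies
$\pi[u]=F(u)=1$. By strict convexity there is only one such vector, so
$\gamma(s)/s\to u$.

Let $B$ be a recurrent wall, with $\gamma(t_j)\in B$ and $t_j\to+\infty$. For
$q\in B$ and $\tau\ge0$,
\[
q+\tau u=\lim_{j\to\infty}\Big(q+\frac{\tau}{t_j}\big(\gamma(t_j)-q\big)\Big)\in B .
\]
Therefore $\nu[u]\le0$, and $p[u]$ is nonincreasing. We have $p[u]\le1$ by
\eqref{eq:fundamental}. Moreover $p(t)[u]\to1$ by \eqref{eq:virial}, because $p$ is
bounded and $\gamma(t)/t\to u$. So $p[u]=1$ identically, which means that
$\dot\gamma=u$.

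\smallskip\noindent
\textit{Second case}: $\M$ is a Hadamard manifold. We use the following standard
facts (cf.\ \cite{BGS}). If $r=d(z,\cdot)$, the Hessian of $\frac12r^2$ is at least
the metric, and $\exp_z$ does not decrease lengths. Suppose that points $q_j$ go to
infinity and that their directions from $z$ converge. Then
$d(\cdot,q_j)-d(z,q_j)$ converges to a Busemann function $\mathfrak b$, which is
convex and of class $C^1$. For every $q$, the segments from $q$ to $q_j$ converge
to the ray with initial velocity $-\nabla\mathfrak b(q)$, and this ray is an
integral curve of the unit vector field $-\nabla\mathfrak b$.

Write $r(t)=r(\gamma(t))$. The segment from a point of a wall to $z$ lies in that
wall, so $\nu[\nabla\frac12r^2]\ge0$. By \eqref{eq:motion}, we get
$(\frac12r^2)''\ge1$ in the sense of distributions. For large $t$ it follows that
\[
r\dot r\ge t-C,\qquad t-C\le r\le t+C,\qquad \dot r\ge1-C/t .
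\]
So the component of $\dot\gamma$ orthogonal to $\nabla r$ has length at most
$Ct^{-1/2}$. The unit vector $\exp_z^{-1}(\gamma(t))/r(t)$ therefore moves with
speed at most $Ct^{-3/2}$, and it converges. Let $\mathfrak b$ be the resulting
Busemann function. Letting $t\to+\infty$ in
$d(\gamma(s),\gamma(t))-r(t)\le(t-s)-(t-C)$, we obtain
\begin{equation}\label{eq:busemann}
\mathfrak b(\gamma(s))+s\le C\qquad\text{for all }s\ge0 .
\end{equation}
A recurrent wall is closed and convex, so it contains the ray with initial velocity
$-\nabla\mathfrak b(q)$ from each of its points $q$. Hence
$\nu[\nabla\mathfrak b]\ge0$, and $\mathfrak b(\gamma(s))+s$ is a convex function of
$s$. This function is nondecreasing because $\norm{\nabla\mathfrak b}=1$, and it is
bounded from above by \eqref{eq:busemann}. So it is constant. Thus
$\dot\gamma=-\nabla\mathfrak b$, and $\gamma$ is a ray.
\end{proof}

\section{Proofs of the main theorems}

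\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $t_0$ be a point of $]a,b[$, or a finite endpoint at which $\gamma$ has a limit.
If $t_0>a$, Proposition \ref{prop:arrival} applied to $\gamma|_{]a,t_0[}$ shows
that the reflection times do not accumulate at $t_0$ from the left. By Section
\ref{sec:backward}, they do not accumulate from the right either. Between two
consecutive reflection times \eqref{eq:motion} reduces to \eqref{eq:geodesic}, so
$\gamma$ is a broken geodesic.

If $F$ is forward and backward complete, a curve of unit speed has a limit at each
finite endpoint. Then the reflection times have no accumulation point in $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:sharp}]
Take the metric \eqref{eq:F}, the sets $B_\pm$ and the line $\Gamma$ of Section
\ref{sec:example}. The required properties follow from \eqref{eq:steep} and from
Lemmas \ref{lem:metric}, \ref{lem:convex} and \ref{lem:zigzag}.
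\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:global}]
Both kinds of spaces are complete, and Proposition \ref{prop:arrival} holds in
both. As above, the reflection times have no accumulation point in $\R$. By
Proposition \ref{prop:infinity} and Section \ref{sec:backward} they form a bounded
set, so there are finitely many of them.
\end{proof}

\begin{remark}\label{rmk:regularity}
The proof of Theorem \ref{teo:main} uses only that $F$ is of class $C^2$ and that
$d_qF$ and $d_vF$ are of class $C^{1,1}$ with respect to $v\ne0$, locally uniformly
in $q$. Every Riemannian metric of class $C^2$ has this property. Convexity is
used only to obtain \eqref{eq:sign}. So the conclusion of Proposition
\ref{prop:arrival} holds for any obstacles that, near $z$, contain the shortest
paths from their points to $z$.
\end{remark}

\begin{remark}
Theorem \ref{teo:main} also applies to mechanical systems with a potential and a
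magnetic field. Let $H$ be a smooth Hamiltonian, superlinear and with positive
definite Hessian in the fibres. Let $e>\min H(z,\cdot)$. Near $z$ choose a closed
one-form $\theta$ with $H(q,\theta_q)<e$, and set
\[
F(q,v)=\max\big\{(p-\theta_q)[v]:\ H(q,p)\le e\big\}.
\]
By the Maupertuis principle, the orbits of energy $e$ are reparametrized geodesics
of this Finsler metric, with Finsler momentum $p-\theta$. Hence elastic impacts at
energy $e$ cannot accumulate at $z$ in finite time, provided that the obstacles are
locally convex with respect to these orbits.
\end{remark}

\end{document}
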